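\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Ner}{Ner}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
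\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}

\title{Semistable reduction of coset arrangements and abelian fibrations in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove semistable reduction in positive residue characteristic $p$ for two classes of varieties of arbitrary dimension. The first consists of the complements of finite unions of cosets in a semiabelian variety, for every $p$. The second consists, up to birational equivalence, of the fibrations over a curve in abelian varieties of dimension $g$, with or without a section, for $p>2g+1$ or, more generally, when the monodromy on some $\ell$-torsion group has order prime to $p$. Both results follow from a criterion valid for any smooth variety: it is enough to find a tropicalization whose fibres have potentially good reduction.
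\end{abstract}

\section*{Introduction}

Let $K$ be a complete discretely valued field with perfect residue field. The semistable reduction problem asks whether a smooth variety over $K$ acquires, after a finite extension, a regular projective model with reduced special fibre and normal crossings boundary. The answer is positive in residue characteristic $0$ \cite{KKMS}. In residue characteristic $p>0$ the problem is open, even if the variety may be changed birationally (see \cite[Conjecture 1.1]{ALT}). De Jong's theorem \cite{dJ} solves it after replacing the variety by an alteration.

Without alterations, the known cases include curves \cite{DM}, abelian varieties \cite{Kun}, iterated families of hyperbolic curves when $p$ is large \cite{Saito}, and certain Shimura varieties (see \cite{YZZ} for recent results). There are also the sch\"on subvarieties of tori \cite{Tev,LQ,HK}, which are those whose initial degenerations are smooth. The usual constructions already fail for toric arrangements. Over $\mathbb{C}$, their wonderful models \cite{DG} rely on the fact that subtori intersect cleanly, whereas the subtori $y=1$ and $y=x^p$ of $\Gm^2$ are tangent modulo $p$.

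In this paper we settle the problem for two classes in which such wild phenomena occur. Theorem \ref{Th_Cosets} states that \emph{the complement of any finite union of cosets in a semiabelian variety has potentially semistable reduction}, in every dimension and for every $p$. Theorem \ref{Th_Fibrations} states that \emph{a variety fibred over a curve in abelian varieties of dimension $g$ is birational to a variety with potentially semistable reduction if $p>2g+1$}. The fibration need not have a section, and its period may be divisible by any power of $p$. The bound on $p$ serves only to control the monodromy, and it is not needed when the fibres are isogenous to a fixed abelian variety. For example, in characteristic $0$ we obtain the birational statement, for every $p$, for varieties of maximal Albanese dimension and Kodaira dimension $1$. To our knowledge, both theorems are new.

A model $X$ with ideals $J_1,\dots,J_r$ defines a tropicalization map $x\mapsto (v(J_i(x)))_i$. We show in Theorem \ref{Th_Criterion} that, if each fibre of this map has potentially good reduction, then a semistable model exists. No uniformity and no compatibility between the fibres is required. This extends the criterion for sch\"on varieties, and it is a higher-dimensional counterpart of the point of view of \cite{BL} on curves. The difference from the sch\"on condition is that we \emph{normalize} the fibres before reducing them. Their reductions are then reduced, so they are smooth as soon as they are homogeneous.

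Section \ref{Sec_Marked} introduces these fibres and proves a toric form of the reduced fibre theorem. Section \ref{Sec_Criterion} proves the criterion. Its last step is a case of the torification of Abramovich and de Jong \cite{AdJ,AT}, which we carry out directly. Section \ref{Sec_Cosets} treats cosets. In Section \ref{Sec_Fibrations}, homogeneity confines the singularities to finitely many fibres over the curve, and a definability argument removes them.

\section{Marked models and their reductions}\label{Sec_Marked}

\begin{notation}
Let $R$ be a complete discrete valuation ring with fraction field $K$, uniformizer $\pi$, and perfect residue field $k$ of characteristic $p>0$. The field $K$ may have characteristic $0$ or $p$. Let $v:\overline K^\times\to\Q$ be the valuation with $v(\pi)=1$, and let $\overline R$ be its ring. For a finite extension $K'$ we write $R',\pi',k'$ for the corresponding objects. Except for N\'eron models, generic fibres and localizations, schemes are separated and of finite type over $R$. The letter $U$ denotes a smooth geometrically connected $K$-variety.
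\end{notation}

A pair $(X,U)$ is \emph{semistable} if, locally for the \'etale topology, $X$ is smooth over
\begin{equation}\label{Eq_Chart}
\Spec R[s_1,\dots,s_b]/(s_1\cdots s_a-\pi),\qquad 1\leq a\leq b,
\end{equation}
and $U$ is the open subset $s_1\cdots s_b\neq0$. It is \emph{strictly} semistable if this holds locally for the Zariski topology. We say that $U$ has \emph{potentially semistable reduction} if, for some $K'$, there is a semistable pair $(X,U_{K'})$ with $X$ projective over $R'$.

A pair is \emph{log smooth} if the divisorial log structure defined by $X\setminus U$ makes $X$ log smooth over $\Spec R$, with its standard log structure. We will use two results on such pairs.
\begin{itemize}
\item[(S)] \cite[Theorem 1.8]{Saito} If $(X,U)$ is log smooth and $X$ is projective, then $U$ has potentially semistable reduction.
\item[(G)] (Gabber, \cite[Theorem 1.1]{IT}) Suppose moreover that a finite group $\Gamma$ of order prime to $p$ acts on $(X,U)$ over $R$, generically freely. Then $X$ has an equivariant projective modification whose quotient by $\Gamma$, together with a dense open subset of $U/\Gamma$, is a log smooth pair.
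\end{itemize}

\begin{definition}
A \emph{marked model} of $U$ is an integral flat $R$-scheme $X$ with coherent ideals $J_1,\dots,J_r$ such that $U=X_K\setminus\bigcup_iV(J_i)$. For $\rho\in\Q_{\geq0}^r$, choose $K'$ and $c_i\in R'$ with $v(c_i)=\rho_i$. The \emph{piece} $X_\rho$ is the open subscheme of the dilatation
\[
\Spec_{X_{R'}}\Ocal_{X_{R'}}[J_1/c_1,\dots,J_r/c_r]
\]
on which each $J_i/c_i$ generates the unit ideal.
\end{definition}

The algebra is taken inside the function field. Thus $X_\rho$ is flat over $R'$ with generic fibre $U_{K'}$, it does not depend on the $c_i$, and it commutes with extensions of $K'$. Its $\overline R$-points are the $x\in X(\overline R)$ with $v(J_i(x))=\rho_i$ for all $i$.

\begin{ex}\label{Ex_Semistable}
Let $(X,U)$ be strictly semistable, marked by the ideals of the irreducible components of $X\setminus U$. In a chart \eqref{Eq_Chart}, a piece is obtained by the substitution $s_j=c_ju_j$, with $u_j$ invertible. If its special fibre is not empty, then $\pi/(c_1\cdots c_a)$ is a unit, and the equation $u_1\cdots u_a=\pi/(c_1\cdots c_a)$ defines a smooth scheme. Hence every $X_\rho$ is smooth over $R'$. Moreover, $\Omega^1_{X_\rho/R'}$ is the pullback of the sheaf of logarithmic differentials of $X$ over $R$.
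\end{ex}

\begin{ex}
Let $K=\Q_p$, let $X=\Gm$ be marked by $(x^p-1)$, and let $0<\rho<1$. The piece $X_\rho$ has equation $x^p-1=cu$, so its special fibre is not reduced. Write $c=b^p$. The function $z=(x-1)/b$ is integral, with $u\equiv z^p$ modulo $\pi'$, and the normalization of $X_\rho$ is open in $\Spec R'[z]$.
\end{ex}

We now recall how normalization behaves in families. Let $\Ycal\to S_0$ be a morphism of integral $R$-schemes which restricts to $U\times S_0^\circ\to S_0^\circ$ over a dense open subset $S_0^\circ\subset (S_0)_K$. An $S_0$-scheme $S$ is \emph{admissible} if it is normal and integral, and its image meets $S_0^\circ$. We then denote by $\Ycal_S$ the normalization of the closure of the generic fibre in $\Ycal\times_{S_0}S$. We call $S$ \emph{good} if $\Ycal_S\to S$ is flat with geometrically reduced fibres.

\begin{lemma}\label{Lem_Good}
Let $S'\to S$ be a morphism of admissible schemes.
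\begin{enumerate}
\item If $S$ is good, then $\Ycal_{S'}=\Ycal_S\times_SS'$, and $S'$ is good.
\item If $S'\to S$ is smooth and $S'$ is good, then its image is good.
\item Some alteration of $S_0$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
By Serre's criterion, a scheme which is flat over a normal integral base, with normal generic fibre and reduced fibres, is normal. This gives 1. Statement 2 follows by flat descent, because normalization commutes with smooth base change.

The reduced fibre theorem (\cite[Theorem 2.1$'$]{BLR4}, \cite[Theorem 3.5.5]{Tem}) says that, after an alteration of $S_0$, the closure of the generic fibre has a finite modification, trivial on the generic fibre, which is flat with geometrically reduced fibres. We may normalize the base. This modification is then normal by the first sentence, which gives 3.
\end{proof}

Let $Y$ be a flat $R'$-scheme with generic fibre $U_{K'}$, and apply the lemma to $S_0=\Spec R'$. After enlarging $K'$, the normalization of $Y$ has geometrically reduced special fibre and commutes with further extensions. We call its geometric special fibre the \emph{reduction} of $Y$, and denote it by $\Red(Y)$. It is a reduced $\overline k$-scheme, empty or of pure dimension $\dim U$.

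\subsection{A toric form of the reduced fibre theorem}

Fix a marked model $X$. Its pieces form a family over $S_0=\Spec R[t_1,\dots,t_r]$: let $\Ycal$ be the open subscheme of
\[
\Spec_{X\times S_0}\Ocal[J_1/t_1,\dots,J_r/t_r]
\]
on which each $J_i/t_i$ generates the unit ideal. Here $S_0^\circ=\{\pi t_1\cdots t_r\neq0\}$. The essential observation is that $\Ycal_S$ \emph{depends only on the ideals} $t_i\Ocal_S$.

Let $M=\frac1n\Z^r$, let $K'$ be a finite extension, and let $\Pi\subset\R^r_{\geq0}$ be a nonempty rational polyhedron. We put
\[
P_\Pi=\big\{(e,m)\in v(K'^\times)\oplus M\mid e+\langle m,\rho\rangle\geq0\text{ for all }\rho\in\Pi\big\}.
\]
The monomials $ct^m$ with $(v(c),m)\in P_\Pi$ span a normal $R'$-algebra $\Ocal(\Pi)$. Its spectrum $S_\Pi$ is an admissible toric scheme \cite[IV.3]{KKMS}. Writing $\varepsilon=(v(\pi'),0)$, we have
\[
\Ocal(\Pi)=R'[P_\Pi]/(\chi^\varepsilon-\pi').
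\]

\begin{prop}\label{Prop_Toric}
There are $n$, $K'$ and finitely many rational polyhedra $\Pi$ covering $\R_{\geq0}^r$ such that each $S_\Pi$ is good.
\end{prop}

\begin{proof}
By \cite[Theorem 6.5]{dJ}, an integral flat $R$-scheme has an alteration which, together with the preimage of a given dense open subset of the generic fibre, is a strictly semistable pair over some $R'$. By Lemma \ref{Lem_Good}, there is therefore a good alteration $S_1\to S_0$ with the following property. Its special fibre is covered by finitely many open subsets $W$, each smooth over a scheme
\[
S_2=\Spec R'[s_1,\dots,s_b]/(s_1\cdots s_a-\pi'),
\]
in such a way that the image of $W$ contains the origin and each $t_i$ is a unit times a monomial $s^{\alpha_i}$ on $W$.

Map $S_2$ to $S_0$ by $t_i=s^{\alpha_i}$. The observation above and Lemma \ref{Lem_Good}.2 show that a neighbourhood of the origin in $S_2$ is good. The torus of $S_2$ preserves the ideals $(s^{\alpha_i})$. Applying the same argument to its action map, we see that the largest good open subset of $S_2$ is invariant. It contains the origin, so $S_2$ is good.

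Let $\Delta=\{\sigma\in\R^b_{\geq0}\mid\sigma_1+\dots+\sigma_a=v(\pi')\}$, and let $\Pi$ be its image under $\sigma\mapsto(\langle\alpha_i,\sigma\rangle)_i$. Every point of $S_0(\overline R)$ lifts to some $W(\overline R)$, so these polyhedra cover $\Q^r_{\geq0}$. Those of dimension $r$ therefore cover $\R^r_{\geq0}$. For such a polyhedron the map $\Delta\to\Pi$ is bijective, since $\dim\Delta=b-1\leq r$.

Over a larger field, and for a suitable $n$, write the inverse map as $\sigma_j=v(c_j)+\langle m_j,\rho\rangle$, with $m_j\in M$. Then $m_1+\dots+m_a=0$. After multiplying $c_1$ by a unit, we also have $c_1\cdots c_a=\pi'$. Thus $s_j=c_jt^{m_j}$ defines a morphism $S_\Pi\to S_2$, and the pullback of $s^{\alpha_i}$ is a unit times $t_i$. By Lemma \ref{Lem_Good}.1, $S_\Pi$ is good.
\end{proof}

By the same lemma, $S_\Pi$ remains good if we shrink $\Pi$, enlarge $K'$, or replace $n$ by a multiple.

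\section{A criterion for semistable reduction}\label{Sec_Criterion}

We can now assemble the pieces. Example \ref{Ex_Semistable} shows that the hypothesis of the next theorem holds for every strictly semistable model.

\begin{theorem}\label{Th_Criterion}
Let $X$ be a projective marked model of $U$ such that $\Red(X_\rho)$ is smooth for every $\rho\in\Q^r_{\geq0}$. Then there are a finite extension $K'$ and a projective birational morphism $X_2\to X_{R'}$, which is an isomorphism over $U_{K'}$, such that $(X_2,U_{K'})$ is log smooth. In particular, $U$ has potentially semistable reduction.

If a finite group acts on $X$ over $R$ and permutes the $J_i$, then $X_2$ can be chosen equivariantly.
\end{theorem}

\begin{proof}
\emph{Step 1: a smooth family.} Choose finitely many affine functions $v(c)+\langle m,\rho\rangle$, with $m\in\Z^r$, including the coordinates and equations for all facets of the polyhedra of Proposition \ref{Prop_Toric}. In the equivariant case, choose this set to be stable under the group. A \emph{cell} is a nonempty subset of $\R^r_{\geq0}$ defined by imposing one of the conditions $\geq0$, $\leq0$, $=0$ on each of these functions. Every cell lies in one of the polyhedra of the proposition. We may thus fix $n$ and $K'$ such that $S_\Pi$ is good for every cell $\Pi$, and such that
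\begin{equation}\label{Eq_Vertices}
\langle M,\rho\rangle\subset v(K'^\times)\quad\text{for every vertex $\rho$ of a cell.}
\end{equation}

Every closed point of the special fibre of $S_\Pi$ is the specialization of an $\overline R$-point at which the $t_i$ are nonzero. By Lemma \ref{Lem_Good}.1, the geometric fibre of $\Ycal_{S_\Pi}$ over it is $\Red(X_\rho)$, where $\rho_i=v(t_i)$. Hence the flat morphism $\Ycal_{S_\Pi}\to S_\Pi$ is smooth along the special fibre.

\medskip
\emph{Step 2: construction of $X_2$.} Blow up the $J_i$ on $X_{R'}$, then blow up the fractional ideals $\Ocal+cJ^m$ attached to the chosen affine functions, and normalize. Here $J^m=\prod_iJ_i^{m_i}$. Call the result $X_1$. For $m\in M$, consider the fractional ideal
\[
\mathcal B_m=\{g\in K'(U)\mid g^nJ^{nm}\subset\Ocal_{X_1}\}.
\]
Up to an invertible factor, it depends only on the class of $m$ in the finite group $M/\Z^r$. Let $X_2$ be the normalized blow-up of $X_1$ along all the $\mathcal B_m$. The construction is equivariant, and it is trivial over $U_{K'}$.

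By properness, it suffices to prove that $X_2$ is log smooth over a neighbourhood of each closed point $x$ of the special fibre of $X_1$. After an unramified extension, we may assume that $x$ has residue field $k'$.

Let $\Spec B_0$ be a small neighbourhood of $x$ on which $J_i=(f_i)$. For each chosen affine function, $cf^m$ or its inverse is regular at $x$. Impose the corresponding inequalities. They hold for the valuations of the $f_i$ at any point of $U(\overline K)$ specializing to $x$, so they define a cell $\Pi$. Put
\[
B=\bigoplus_{m\in M}B_m,\qquad B_m=\mathcal B_m(\Spec B_0)\,t^m.
\]
This is the normalization of $B_0[(t_i/f_i)^{\pm1}]$ in the fraction field of $K'(U)[M]$. Indeed, that normalization is graded, and a homogeneous element is integral if and only if its $n$-th power is. By Farkas' lemma and normality, $B$ contains $\Ocal(\Pi)$.

Since $J_iB=t_iB$, we get a birational morphism $\Spec B\to\Ycal_{S_\Pi}$. Conversely, the ideals blown up to obtain $X_1$ become principal on $\Ycal_{S_\Pi}$, so this scheme maps to $X_1$. The $t_i/f_i$ are units on the preimage of $\Spec B_0$, which therefore maps to $\Spec B$. The two maps are inverse to each other. By Step 1, $B$ is smooth over $\Ocal(\Pi)$ along the special fibre.

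\medskip
\emph{Step 3: a toric chart for $X_1$.} Localize $B_0$ at $x$, and $B$ accordingly. Let $M_0\subset M$ be the group of degrees of homogeneous units of $B$. It contains $\Z^r$. Since $B_0$ is local, the homogeneous nonunits span the unique maximal graded ideal $\mm$, and $B/\mm\simeq k'[M_0]$.

The elements of $P_\Pi$ which become units in $B$ form a face not containing $\varepsilon$. Inverting them replaces $\Pi$ by one of its faces. We may therefore assume that the ideal $\pp\subset\Ocal(\Pi)$ generated by $P_\Pi\setminus P_\Pi^\times$ maps into $\mm$. We have $\Ocal(\Pi)/\pp=k'[M_1]$, where, by \eqref{Eq_Vertices}, $M_1$ consists of all $m\in M$ which are constant on $\Pi$. In particular $M_1$ is saturated in $M$, and we can write $M_0=M_1\oplus M_2$.

Both $B/\pp B$ and its quotient $k'[M_0]$ are smooth over $k'[M_1]$. Lift a basis of $M_2$ to homogeneous units of $B$. Lift a homogeneous basis of the free $k'[M_0]$-module $\mm/(\mm^2+\pp B)$ to homogeneous elements $y_1,\dots,y_s$. We obtain a graded homomorphism
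\[
B'=\Ocal(\Pi)[M_2][y_1,\dots,y_s]\longrightarrow B.
\]
By the graded Nakayama lemma, $\nn=(\pp,y_1,\dots,y_s)$ generates $\mm$, and $B'/\nn=B/\mm$. The two algebras are smooth of the same relative dimension over $\Ocal(\Pi)$ along these ideals. The map is thus \'etale along $V(\mm)$, and
\[
B'/\nn^j\simeq B/\mm^j\quad\text{for every }j.
\]
A power of any homogeneous nonunit is a unit times an element of degree $0$. So $\nn$ and $\mm$ are the radicals of the ideals generated by their parts of degree $0$. Taking the part of degree $m$ above, we deduce that the finite modules $B'_m$ and $B_m$ have the same completion at $x$. It follows that $B'_0\to B_0$ is \'etale at $x$, and that $B_m=B'_m\otimes_{B'_0}B_0$.

Thus, near $x$, the scheme $X_2$ is \'etale over the normalized blow-up of $\Spec B'_0$ along the modules $B'_m$.

\medskip
\emph{Step 4: the coordinates $y_i$ split off.} Write $B'=R'[Q]/(\chi^\varepsilon-\pi')$, with $Q=P_\Pi\oplus M_2\oplus\N^s$. We also denote by $y_i$ the basis of $\N^s$. Let $L$ be the kernel of $\deg:Q^{\mathrm{gp}}\to M$. The group $Q^\times$ maps isomorphically onto $M_0$, which has finite index in $M$. Hence $\Spec B'_0$ is the toric $R'$-scheme with character lattice $L$ and cone
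\[
\sigma=\Hom(Q,\R_{\geq0})=\sigma_0\times\R^s_{\geq0},\qquad\sigma_0=\Hom(P_\Pi,\R_{\geq0}).
\]
The complement of $U$ is defined by $\pi'f_1\cdots f_r$. Up to a unit, this is a monomial whose exponent is positive on $\sigma_0\setminus\{0\}$ and zero on $\{0\}\times\R^s_{\geq0}$.

The normalized blow-up is covered by the toric charts of the maximal cones
\[
\tau=\big\{w\in\sigma\mid w(q)\geq w(q_m)\text{ for all $m\in M$ and all $q\in Q$ of degree $m$}\big\},
\]
where $q_m\in Q$ has degree $m$. The image of $P_\Pi\oplus M_2$ in $M$ contains $M_0$ and generates $M$, so it equals $M$. Consequently a point $w\in\{0\}\times\R^s_{\geq0}$ lies in $\tau$ exactly when it vanishes on all the $q_m$. The rays of $\tau$ which do not correspond to the complement of $U$ are therefore coordinate rays $\R_{\geq0}e_i$.

Suppose that $e_i\in\tau$. Then no $q_m$ involves $y_i$. Put $q^*=q_{\deg y_i}$ and $y=y_i-q^*\in L$. We have $y\geq0$ on $\tau$ and $e_i(y)=1$. For $w\in\tau$, let $w'=w-w(y)e_i$. Then $w'(y_i)=w(q^*)\geq0$, so $w'\in\sigma$. If $q=jy_i+q'$ has degree $m$, where $q'$ does not involve $y_i$, then
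\[
w'(q)=w(jq^*+q')\geq w(q_m)=w'(q_m).
\]
Thus $w'\in\tau$. This proves that $\tau=(\tau\cap y^\perp)\times\R_{\geq0}e_i$, compatibly with the lattices.

Splitting off all such rays, and using $e_i(\varepsilon)=0$, we write the chart of $\tau$ as
\[
\A^j\times\Spec R'[Q']/(\chi^\varepsilon-\pi'),
\]
with $Q'$ fine and saturated. The complement of $U$ is the whole toric boundary of the second factor. The element $\varepsilon$ is primitive in $Q^{\mathrm{gp}}$, hence also in $Q'^{\mathrm{gp}}$. So $Q'^{\mathrm{gp}}/\Z\varepsilon$ is torsion free, and the chart is log smooth by Kato's criterion \cite[Theorem 3.5]{Kato}. Potentially semistable reduction follows from (S).
\end{proof}

\section{Complements of cosets in a semiabelian variety}\label{Sec_Cosets}

A closed subscheme $Z$ of a group scheme will be called a \emph{coset} if its functor of points is stable under the operation $[x,y,z]=xy^{-1}z$. It need not be flat, reduced or nonempty. The next proof adapts the classical smoothing of a flat group scheme by base change and normalization (see Conrad's appendix to \cite{PY}).

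\begin{prop}\label{Prop_Heap}
Let $\Gcal$ be a smooth separated $R$-group scheme, locally of finite type, with connected generic fibre. Let $X\subset\Gcal$ be an open subscheme of finite type containing $\Gcal_K$, marked by the ideals of cosets $Z_1,\dots,Z_r$. Then every $\Red(X_\rho)$ is smooth.
\end{prop}

\begin{proof}
The question is local on the special fibre. After enlarging $K$, we may assume that $c_i\in R$ and that $X$ is the union of $\Gcal_K$ and one geometrically connected component of $\Gcal_k$. Then $X$ is stable under $[x,y,z]$.

Let $D=\Spec_X\Ocal_X[J_1/c_1,\dots,J_r/c_r]$. A morphism from a flat $R$-scheme to $X$ lifts to $D$ if and only if its reduction modulo $c_i$ factors through $Z_i$ for every $i$. Hence the operation lifts to $D^3\to D$. Enlarge $K$ so that the normalization $D^\nu$ has geometrically reduced special fibre. Then $(D^\nu)^3$ is normal and integral by Lemma \ref{Lem_Good}.1, so the operation lifts to $D^\nu$.

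The identities $[x,y,y]=x$ and $[x,y,[y,x,z]]=z$ hold on the generic fibre, hence everywhere. For two closed points $x,y$ of $\Red(D)$, the map $z\mapsto[x,y,z]$ is therefore an automorphism of $\Red(D)$ taking $y$ to $x$. Since $\Red(D)$ is reduced, it is smooth. Finally, $\Red(X_\rho)$ is open in $\Red(D)$.
\end{proof}

To use this, we need a projective model whose pieces lie in a group scheme. A semiabelian variety $G$ has a N\'eron model $\Ner(G)$, locally of finite type \cite[10.2, Theorem 2]{BLR}. We also use K\"unnemann's theorem: after a finite extension, an abelian variety has a projective strictly semistable model with trivial relative canonical bundle (\cite{Kun}, see \cite[Theorem 5.1.6]{HN}). The comparison of volume forms below follows \cite[Proposition 5.1.8]{HN}.

\begin{lemma}\label{Lem_Neron}
After a finite extension of $K$, a semiabelian variety $G$ has a projective marked model $\overline G$ with the following properties.
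\begin{enumerate}
\item Every piece $\overline G_\rho$, taken over any $K'$ where it is defined, is open in $\Ner(G_{K'})$.
\item Let $e\subset\overline G$ be the closure of the origin. Its scheme-theoretic preimage in $\overline G_\rho$ is the intersection of $\overline G_\rho$ with the zero section of $\Ner(G_{K'})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $G$ is an extension of an abelian variety $A$ by a split torus, and that $A$ has a model $\overline A$ as in K\"unnemann's theorem. Then $G$ is the fibre product of the $\Gm$-torsors of line bundles $L_j$ on $A$. Extend the $L_j$ to the regular scheme $\overline A$, and let $\overline G$ be the fibre product of the $\PP(\Ocal\oplus L_j)$. After twisting the extensions by multiples of the special fibre, $e$ misses the horizontal boundary.

The pair $(\overline G,G)$ is strictly semistable, and its logarithmic canonical bundle is generated by an invariant volume form $\omega$ on $G$. We mark it as in Example \ref{Ex_Semistable}. Each piece is then smooth, and $\omega$ generates its canonical bundle. The N\'eron mapping property gives birational morphisms $\overline G_\rho\to\Ner(G_{K'})$.

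Let $O$ be the local ring of $\Ner(G_{K'})$ at the generic point of the identity component of its special fibre. It is a discrete valuation ring with uniformizer $\pi'$. By properness, $\Spec O$ maps to $\overline G$, hence to a piece defined over $K'$. The local ring of this piece at the image point both dominates $O$ and is dominated by it, so it equals $O$. Thus $\omega$ generates the canonical bundle of $\Ner(G_{K'})$ at this point, and hence everywhere by invariance. All the morphisms $\overline G_\rho\to\Ner(G_{K'})$ are therefore \'etale, separated and birational. This proves 1.

Since $\overline G$ is regular, $e$ meets only one component of the special fibre. Let $\overline G{}^\circ$ be the complement of all the other boundary components. The piece containing the origin as an $R'$-point is $\overline G{}^\circ_{R'}$, and 2 is clear for it. The special fibre of any other piece maps outside $\overline G{}^\circ$. It also misses the zero section of the N\'eron model, since otherwise the origin would be an $R'$-point of that piece. In that case both subschemes in 2 are the origin of the generic fibre.
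\end{proof}

\begin{theorem}\label{Th_Cosets}
Let $G$ be a semiabelian variety over $K$. Let $Z\subsetneq G$ be a closed subset which, over $\overline K$, is a finite union of translates of algebraic subgroups. Then $G\setminus Z$ has potentially semistable reduction.
\end{theorem}

\begin{proof}
After enlarging $K$, write $Z=\bigcup_{i=1}^l\varphi_i^{-1}(0)$, where $\varphi_i:G\to G_i$ is a translation followed by a surjective homomorphism of semiabelian varieties. Put $G_0=G$ and $\varphi_0=\mathrm{id}$. Choose models $\overline G_i$ as in Lemma \ref{Lem_Neron}, and let $X$ be the closure of the image of $G$ in $\prod_{i=0}^l\overline G_i$. Mark $X$ with two families of ideals: the pullbacks of the markings of the $\overline G_i$, and the pullbacks of the ideals of the sections $e\subset\overline G_i$ for $i\geq1$. This is a projective marked model of $G\setminus Z$.

Write $\rho=(\rho',\rho'')$ according to the two families. The piece $X_{\rho'}$ for the first family is the closure of $G_{K'}$ in a product of open subschemes of the $\Ner(G_{i,K'})$. Each $\varphi_i$ extends to a morphism of N\'eron models preserving $[x,y,z]$. So this closure is the graph of a morphism defined on an open subscheme of $\Ner(G_{K'})$, and $X_{\rho'}$ is identified with that open subscheme.

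By Lemma \ref{Lem_Neron}.2, the ideals of the second family define on $X_{\rho'}$ the preimages of the zero sections under the extended maps $\varphi_i$. These preimages are cosets. By Proposition \ref{Prop_Heap}, the piece $X_\rho=(X_{\rho'})_{\rho''}$ has smooth reduction. We conclude by Theorem \ref{Th_Criterion}.
\end{proof}

\begin{ex}
The theorem applies to the complement in $\Gm^d$ of any hypersurface
\[
\prod_i(x^{\alpha_i}-c_ix^{\beta_i})=0,\qquad \alpha_i\neq\beta_i,\quad c_i\in K^\times.
\]
It also applies to the complement of any finite union of translates of abelian subvarieties in an abelian variety, whatever the reduction type.
\end{ex}

\section{Abelian fibrations over a curve}\label{Sec_Fibrations}

For a fibration over a curve, the group acts only along the fibres, and a reduction may be singular over finitely many points of the base. Marking these points creates new pieces, which could be singular in turn. We first show that finitely many marked points always suffice.

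\subsection{Marking the base}

Let $X$ be a marked model of $U$, and let $x:X\to\PP^1_R$ be a dominant morphism such that $x(U)$ avoids $0$ and $\infty$. For $a\in\overline R$ and $\delta\in\Q_{\geq0}$, choose $t$ with $v(t)=\delta$, and map $\A^1_{R'}$ to $\PP^1_{R'}$ by $z\mapsto a+tz$. We denote by $X_\rho(a,\delta)$ the closure of $U_{K'}$ in $X_\rho\times_{\PP^1}\A^1$. It is the part of $X_\rho$ lying over the disc $v(x-a)\geq\delta$.

\begin{prop}\label{Prop_Discs}
Suppose that, for all $\rho,a,\delta$, the function $z$ takes finitely many values on the singular locus of $\Red(X_\rho(a,\delta))$. Suppose that the same holds with $1/x$ in place of $x$. After enlarging $K$, one can add to the marking the pullbacks of finitely many sections of $\PP^1_R$ so that all pieces have smooth reduction.
\end{prop}

\begin{proof}
Let $\mathcal S$ be the set of triples $(\rho,a,\delta)$ such that $\Red(X_\rho(a,\delta))$ has a singular point with $z=0$. We claim that $\mathcal S$ is definable in the valued field $\overline K$.

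The schemes $X_\rho(a,\delta)$ form a family $\Ycal$ over $S_0=\Spec R[t_1,\dots,t_r,a,t]$, which is trivial where $\pi tt_1\cdots t_r\neq0$. Choose a good alteration $S_1\to S_0$. The points of the special fibre of $S_1$ over which $\Ycal_{S_1}$ has a nonsmooth point with $z=0$ form a constructible set. By Lemma \ref{Lem_Good}.1, $\mathcal S$ is the set of values $((v(t_i))_i,a,v(t))$ at those points of $S_1(\overline R)$ which specialize into this constructible set and satisfy $tt_1\cdots t_r\neq0$. This proves the claim.

Algebraically closed valued fields have quantifier elimination in the language with one sort for the field and one for the value group (Robinson's theorem, see \cite[Theorem 2.1.1]{HHM}). So $\mathcal S$ is a Boolean combination of equations $f(a)=0$ and of linear inequalities in $\rho$, $\delta$ and the $v(f(a))$, for finitely many polynomials $f$. Factoring these polynomials, we find a finite set of points $\alpha\in\overline K$ such that membership in $\mathcal S$ depends only on $\rho$, $\delta$ and the numbers $v(a-\alpha)$.

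Let $\Sigma\subset\PP^1(\overline K)$ consist of these points, the analogous points for $1/x$, and $0,\infty$. Enlarge $K$ so that $\Sigma\subset\PP^1(K)$, and add the corresponding sections to the marking.

Consider a piece $X_{\rho,\rho'}$ of the new marking with nonempty reduction. It has an $\overline R$-point, and by symmetry we may assume that its image $a$ under $x$ lies in $\overline R$. Put $\delta=\max_{\alpha\in\Sigma\cap R}v(a-\alpha)$. Then $X_{\rho,\rho'}$ is the open subscheme of $X_\rho(a,\delta)$ on which the functions
\[
\frac{x-\alpha}{a-\alpha}=1+\frac{t}{a-\alpha}\,z,\qquad\alpha\in\Sigma\setminus\{\infty\},
\]
are invertible. On reductions, this is the preimage under $z$ of a nonempty open subset $\Omega\subset\A^1_{\overline k}$.

If $b\in\overline R$ reduces into $\Omega$, then $v(a+tb-\alpha)=v(a-\alpha)$ for all these $\alpha$. Hence the condition $(\rho,a+tb,\delta)\in\mathcal S$ is independent of such $b$. It says that $\Red(X_\rho(a,\delta))$ has a singular point at which $z$ equals the residue of $b$. Thus the set of values of $z$ on the singular locus either contains $\Omega(\overline k)$ or is disjoint from it. This set is finite, so it is disjoint from $\Omega$, and $\Red(X_{\rho,\rho'})$ is smooth.
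\end{proof}

\subsection{Translations along the fibres}

To verify the hypothesis of Proposition \ref{Prop_Discs}, we use the following local description of a smooth model of an abelian scheme.

\begin{lemma}\label{Lem_Translation}
Let $W$ be a normal integral flat $R$-scheme, and let $\Gcal$ be a semiabelian scheme over $W$ which is abelian over $W_K$. Let $N$ be an integral scheme, smooth over $W$, and let $\lambda:N_K\to\Gcal_K$ be a $W_K$-morphism. Assume that $\lambda^*$ takes local bases of invariant differentials of $\Gcal$ to bases of $\Omega^1_{N/W}$. Then, for every section $s:W\to N$, the map $\theta=\lambda-\lambda(s)$ extends to an \'etale morphism from a neighbourhood of $s(W)$ to $\Gcal$.
\end{lemma}

\begin{proof}
Over the local ring of a generic point of $W_k$, the scheme $\Gcal$ is the identity component of the N\'eron model of its generic fibre \cite[7.4, Proposition 3]{BLR}. By the N\'eron mapping property, $\theta$ is therefore defined along $s$ over an open subset $W^\circ\subset W$ whose complement has codimension at least $2$.

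Let $w\in W$, and choose relative \'etale coordinates $z_1,\dots,z_h$ at $s(w)$ which vanish on $s$. Let $f$ be a function on $\Gcal$ regular at the origin over $w$. Near $w$, the Taylor coefficients of $\theta^*f$ along $s$ are regular on $W^\circ$. By normality they are regular at $w$. Hence the rational function $\theta^*f$ belongs to $\Ocal_{W,w}[[z_1,\dots,z_h]]$. This ring is faithfully flat over $\Ocal_{N,s(w)}$, so $\theta^*f\in\Ocal_{N,s(w)}$. Thus $\theta$ is defined at $s(w)$. It is \'etale there by the assumption on differentials.
\end{proof}

We also need toroidal compactifications (\cite[IV.6.7 and VI.1.1]{FC}, and \cite[Theorem 2.15]{Lan} for the form used here). Let $\ell\neq p$ be an odd prime, and suppose that $R$ contains the $\ell$-th roots of unity. Let $\Mcal$ be a connected component of the moduli scheme over $R$ of principally polarized abelian varieties of a given dimension with full level $\ell$ structure. There exist:
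\begin{itemize}
\item a smooth projective compactification $\overline\Mcal$, with relative simple normal crossings boundary, over which the universal abelian scheme extends to a semiabelian scheme $\Gcal$;
\item an abelian scheme $\Ncal\to\Mcal$ with an isogeny $\lambda:\Ncal\to\Gcal|_\Mcal$ of degree prime to $p$;
\item a smooth projective compactification $\overline\Ncal$, with relative simple normal crossings boundary, and a log smooth extension $\overline\Ncal\to\overline\Mcal$, such that $\lambda^*$ identifies the relative logarithmic differentials with the pullback of the invariant differentials of $\Gcal$.
\end{itemize}
We mark $\overline\Mcal$ and $\overline\Ncal$ as in Example \ref{Ex_Semistable}. Each piece of $\overline\Ncal$ maps to a piece of $\overline\Mcal$. By that example, this morphism is smooth, and invariant differentials give bases of its relative cotangent sheaf.

Now let $V$ be a geometrically integral $K$-variety, and let $V\to C$ be a dominant morphism to a curve whose geometric generic fibre is an abelian variety of dimension $g$. The generic fibre $E$ is a torsor under its Albanese variety $A$, defined over $F=K(C)$. The \emph{geometric monodromy group modulo $\ell$} is the image of the absolute Galois group of $\overline K(C)$ in $\operatorname{Aut}(A[\ell])$.

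\begin{theorem}\label{Th_Fibrations}
Suppose that, for some odd prime $\ell\neq p$, the geometric monodromy group modulo $\ell$ has order prime to $p$. Then, after a finite extension of $K$, a dense open subset of $V$ has potentially semistable reduction.

The hypothesis holds whenever $p>2g+1$. It holds for every $p$ if $A$ is isogenous over $\overline K(C)$ to an abelian variety defined over $\overline K$.
\end{theorem}

\begin{proof}
If $p>2g+1$, choose an odd prime $\ell$ which is a primitive root modulo $p$. Then $p$ does not divide the order of $\mathrm{GL}_{2g}(\mathbb F_\ell)$. In the isogenous case, take $\ell$ prime to the degree of the isogeny. It remains to prove the first assertion.

\medskip
\emph{Step 1: a marked model.} Enlarge $K$ so that it contains the $\ell$-th roots of unity, the field $F'=F(A[\ell])$ is a regular extension of $K$, and $\Gamma=\Gal(F'/F)$ is the geometric monodromy group. By Zarhin's trick, $A'=(A\times A^\vee)^4$ has a principal polarization. Over $F'$ it has a full level $\ell$ structure. The conjugates of this structure give morphisms $\Spec F'\to\Mcal$, indexed by $\gamma\in\Gamma$.

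The torsor $E$ has finite order. So there are an integer $d\geq1$ and a finite morphism $\psi:E\to A\subset A'$ such that
\begin{equation}\label{Eq_Period}
\psi(u+e)=du+\psi(e)\qquad(u\in A,\ e\in E).
\end{equation}
Choose an isogeny $\lambda'$ such that $\lambda\lambda'$ is multiplication by a positive integer. Composing $\psi$ with $\lambda'$ gives morphisms $j_\gamma:E_{F'}\to\Ncal$, which are permuted by $\Gamma$. After replacing $\psi$ and $d$ by multiples, we have $\lambda j_\gamma=\psi$.

Choose a nonconstant function $x\in F$. Let $\Ccal$ and $X$ be the normalizations, in the function fields of the sources, of the closures of the images of
\[
\Spec F'\longrightarrow\PP^1_R\times\overline\Mcal{}^{\,\Gamma},\qquad
E_{F'}\longrightarrow\PP^1_R\times\overline\Ncal{}^{\,\Gamma}.
\]
They are projective over $R$, and $X\to\Ccal$ has generic fibre $E_{F'}$. Mark them by pulling back the markings of the factors $\overline\Mcal$ and $\overline\Ncal$, respectively. After extending scalars, mark in addition finitely many sections of $\PP^1_R$, including $0$ and $\infty$. We choose these so that, over their complement, $\Ccal_K$ and $X_K$ are smooth and map into $\Mcal^\Gamma$. Then $X$ is a marked model of a smooth variety $U$. The group $\Gamma$ acts on $X$ generically freely, fixes $x$ and permutes the ideals. The quotient $U/\Gamma$ is birational to $V$.

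\medskip
\emph{Step 2: the hypothesis of Proposition \ref{Prop_Discs}.} Fix $\rho,a,\delta$, and let $\rho'$ be the parameter for $\Ccal$ induced by $\rho$. Over a sufficiently large $K'$, let $Y$ and $W$ be the normalizations of $X_\rho(a,\delta)$ and $\Ccal_{\rho'}(a,\delta)$. The function $z$ factors through $W$, and $Y_{\overline k}$ is reduced of pure dimension $g+1$, or empty. It suffices to show that its singular locus has finite image in $W$.

For $\gamma\in\Gamma$, let $N_\gamma\to W$ be the pullback of the corresponding morphism from a piece of $\overline\Ncal$ to a piece of $\overline\Mcal$. It is smooth. Since $X$ is finite over $\PP^1\times\overline\Ncal{}^{\,\Gamma}$, the scheme $Y$ is finite over the fibre product of the $N_\gamma$ over $W$.

Over a normal integral base, a homomorphism between the generic fibres of two semiabelian schemes extends uniquely \cite[I.2.7]{FC}. So the various pullbacks of $\Gcal$ to $W$ are identified with a single semiabelian scheme extending $A'$, which we still call $\Gcal$. The projector of $A'$ onto $A$ also extends. Its image is a semiabelian direct factor $\Acal\subset\Gcal$ of relative dimension $g$.

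Let $y\in Y$ be a closed point of the special fibre at which $Y$ is not smooth over $R'$. After replacing $W$ by a connected \'etale neighbourhood, we can choose sections $s_\gamma$ of the $N_\gamma$ through the images of $y$. By Lemma \ref{Lem_Translation}, the map
\[
\Theta=\big(\psi-\lambda(s_\gamma)\big)_{\gamma\in\Gamma}:Y\dashrightarrow\Gcal^\Gamma
\]
is defined and quasi-finite on a neighbourhood $Y^\circ$ of $y$. Let $\overline Y$ be the normalization of the closure of its image in the function field of $Y$. By Zariski's main theorem, $Y^\circ$ is open in $\overline Y$.

Let $u\in\Acal$ act on $\Gcal^\Gamma$ by diagonal translation by $du$. By \eqref{Eq_Period}, $\Theta$ is equivariant over the generic point of $W$. The scheme $\Acal\times_W\overline Y$ is normal and integral, because $\Acal$ is smooth with geometrically connected fibres. The action therefore extends to $\overline Y$. Both the action map and the projection $\Acal\times_W\overline Y\to\overline Y$ are smooth, so the nonsmooth locus of $\overline Y$ over $R'$ is invariant. All orbits have dimension $g$, because multiplication by $d$ is finite on a semiabelian variety, even when $p$ divides $d$.

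It follows that every singular point of $Y_{\overline k}$ lies on a $g$-dimensional irreducible subset of the singular locus which maps to a point of $W$. The singular locus has dimension at most $g$, so these subsets are dense in irreducible components of it. There are finitely many components, and the image in $W$ is finite. The same argument applies to $1/x$.

\medskip
\emph{Step 3: conclusion.} By Proposition \ref{Prop_Discs}, we can add sections of $\PP^1_R$ to the marking so that all pieces have smooth reduction. The new ideals are $\Gamma$-invariant. Theorem \ref{Th_Criterion} then gives a projective $\Gamma$-equivariant log smooth model of a dense open subset of $U$. Since $p$ does not divide the order of $\Gamma$, we conclude by (G) and (S).
\end{proof}

Unlike Theorem \ref{Th_Cosets}, this statement is only birational, since the proof removes fibres of $V\to C$. We end with a class of varieties for which it needs no condition on $p$.

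\begin{cor}
Assume that $K$ has characteristic $0$. Let $V$ be a smooth projective geometrically connected variety of maximal Albanese dimension and Kodaira dimension $1$. After a finite extension of $K$, the variety $V$ is birational to the generic fibre of a projective semistable scheme.
\end{cor}

\begin{proof}
Work over a sufficiently large finite extension, and let $V\to V_1\to\operatorname{Alb}(V)$ be the Stein factorization of the Albanese map. By \cite[Theorem 13]{Kaw}, there is an abelian subvariety $A_0\subset\operatorname{Alb}(V)$ with the following property. The Stein factorization of $V_1\to\operatorname{Alb}(V)/A_0$ is a fibration over a curve, and its geometric generic fibre is a connected finite \'etale cover of a translate of $A_0$. The Albanese variety of the generic fibre is thus isogenous to $A_0$. Theorem \ref{Th_Fibrations} applies to $V_1$, which is birational to $V$.
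\end{proof}

\end{document}
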